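\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bl}{\mathfrak b}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}

\title{Quasiparabolic orbits of orthogonal roots in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
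Let $W$ be a Coxeter group of finite rank, and let $X$ be the orbit of a set of $k$ mutually orthogonal roots. Green and Xu proved that $X$ is quasiparabolic if $W$ has type $E_7$, $E_8$ or $D_{2m}$ and $k$ is the rank. For every $W$ and every $k$, we determine exactly when $X$ has a quasiparabolic level function that is bounded below. The answer is given both as a condition on a stabilizer and as a finite test on the Coxeter diagram. The boundedness hypothesis can be dropped if $W$ is finite, affine or simply laced, but not in general. We list the quasiparabolic orbits in all finite types, and we extend the Green--Xu formula for the level to simply laced groups of arbitrary type.
\end{abstract}

\maketitle

\section{Introduction}

A Coxeter group $W$ permutes the sets of $k$ mutually orthogonal positive roots in its root system, once each root is identified with its negative. Green and Xu \cite[Theorem 4.5]{GX} showed that this action is quasiparabolic when $W$ has type $E_7$, $E_8$ or $D_{2m}$ and $k$ is the rank. This notion, due to Rains and Vazirani \cite{RV}, asks for an integer-valued level function that behaves like the length function on a parabolic quotient. Such a function produces a Bruhat order and a module for the Iwahori--Hecke algebra. The level function of Green and Xu is $C+2N$, where $C$ and $N$ count certain quadruples of roots called crossings and nestings. Our purpose is to remove the restrictions on both $W$ and $k$, and to replace them by a necessary and sufficient condition.

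Let $(W,S)$ be any Coxeter system with $S$ finite, and let $V$ be its real reflection representation, with invariant form $B$ and root system $\Phi$. We write $|\al|$ for the positive root among $\pm\al$.

\begin{defn}\label{def:kroot}
For $k\ge1$, a \emph{$k$-root} is a set $R$ of $k$ mutually orthogonal positive roots. The group $W$ acts on $k$-roots by $wR=\{|w\be|:\be\in R\}$. We denote the stabilizer of $R$ by $G_R$, its span by $V_R$, and the involution $\prod_{\be\in R}s_\be$ by $z_R$. A root $\al\notin V_R\cup V_R^\perp$ is \emph{solitary} for $R$ if $V_R+\R\al$ is positive definite and $s_\al$ is the only reflection taking $R$ to $s_\al R$.
\end{defn}

Our main result (Theorem \ref{thm:main}) says that the orbit of $R$ has a level function that is bounded below if and only if two conditions hold: the root system $\Phi\cap V_R$ has no component of type $H_3$ or $H_4$, and $G_R$ lies in a parabolic subgroup containing no reflection in a solitary root. We convert the second condition into a finite test, in which vertices slide along the odd edges of the Coxeter diagram. If $W$ is finite, affine or simply laced, the same criterion decides whether there is any level function at all. This last statement fails for a certain group of rank 4 (Proposition \ref{prop:unbounded}).

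If $W$ is simply laced, a root $\al$ is solitary exactly when $\sum_{\be\in R}B(\al,\be)^2$ is $1$ or $3$. When there are no such roots, we show in Theorem \ref{thm:formula} that
\[
\lambda(R)=\tfrac12\big(\ell(z_R)-|\Phi^+\cap V_R|\big)+C(R)+2N(R)
\]
is a level function, whether or not $W$ is finite. The theorem of Green and Xu is the case $V_R=V$, and our proof does not depend on it.

The finite types are listed in Theorem \ref{thm:finite}. In types $A$, $D$ and $E$, the only obstacle is a subsystem of type $D_4$ that contains an odd number of elements of $R$ and is orthogonal to the others. Every orbit of maximal orthogonal sets in a finite Weyl group turns out to be quasiparabolic, whereas no orbit of $k$-roots is quasiparabolic in type $H_3$ or $H_4$.

Several special cases have been studied before. Rains and Vazirani \cite[Sections 4 and 9]{RV} proved that classes of perfect involutions are quasiparabolic with level $\ell/2$, and found further examples in small rank. Marberg \cite{Mar} studied conjugacy classes in general Coxeter groups with that particular level function. Lu \cite{Lu} classified the quasiparabolic subgroups of the finite classical groups, so we claim no novelty for the classical rows of Theorem \ref{thm:finite}. The later papers of Green and Xu \cite{GX2,GX3} stay within the finite simply laced types, where they construct quasiparabolic sets of $k$-roots for proper parabolic subgroups and give models in type $E_8$. Roots that are nonorthogonal to exactly three members of an orthogonal set also govern the admissible orbits of Cohen, Gijsbers and Wales \cite{CGW}. Our main external tool is the description of conjugating elements due to Deodhar \cite{Deo} and Brink--Howlett \cite{BH}.

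Section \ref{sec:review} collects the background. Section \ref{sec:blocks} studies the sets of reflections that act in the same way on a given $k$-root. The main theorem and the level formula are proved in Section \ref{sec:qp}, and Section \ref{sec:examples} applies them to finite and infinite types. Section \ref{sec:conclusion} discusses unbounded level functions.

\section{Review of Coxeter groups}\label{sec:review}

\subsection{Roots and parabolic subgroups}

Our general reference is \cite{Hum}. The simple roots $\Pi=\{\al_s:s\in S\}$ form a basis of $V$, and $B(\al_s,\al_t)=-2\cos(\pi/m_{st})$, so that $s_\al v=v-B(\al,v)\al$ for $\al\in\Phi$. We call $W$ \emph{simply laced} if all $m_{st}\le3$; such a group may be infinite. The linear function $\hgt$ takes the value $1$ on $\Pi$, and $\sgn(\al)=\pm1$ is the sign of a root. The set $I(w)=\{\al\in\Phi^+:w\al<0\}$ has $\ell(w)$ elements.

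We identify a subset $J\se S$ with its Coxeter diagram, and write $W_J$, $\Pi_J$, $V_J$ and $\Phi_J=\Phi\cap V_J$ for the associated objects. A \emph{parabolic subgroup} is a conjugate of some $W_J$. If $W_J$ is finite, then $J$ is \emph{spherical}, and $w_J$ denotes the longest element. If moreover $w_J=-1$ on $V_J$, then $J$ has \emph{$(-1)$-type}. This means that its components have types among $A_1$, $B_n$, $D_{2m}$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$ and $I_2(2m)$.

Finite diagrams are numbered as in \cite{Hum}, with $B_1=A_1$, $D_2=2A_1$ and $D_3=A_3$. In types $B_n$, $F_4$ and $G_2$ we use the usual long and short roots, which agree with the elements of $\Phi$ up to positive scalars.

A \emph{move} at a spherical set $J$ is a vertex $s\in S\sm J$ such that $J\cup\{s\}$ is spherical. The element $\nu(J,s)=w_{J\cup\{s\}}w_J$ maps $\Pi_J$ into $\Pi$, and $I(\nu(J,s))=\Phi^+_{J\cup\{s\}}\sm\Phi_J$. We need three known facts.

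\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item[(i)] Every involution in $W$ is conjugate to $w_J$ for some $J$ of $(-1)$-type.
\item[(ii)] Every positive definite subspace spanned by roots is conjugate to $V_K$ for some spherical $K$.
\item[(iii)] If $J$ is spherical and $w\Pi_J\se\Pi$, then $w=\nu(J_r,u_r)\cdots\nu(J_1,u_1)$ for some $r\ge0$, where $J_1=J$, each $u_i$ is a move at $J_i$, and $\nu(J_i,u_i)\Pi_{J_i}=\Pi_{J_{i+1}}$. Hence any element taking $V_J$ to some $V_{J'}$ is such a product multiplied on the right by an element of $W_J$.
\end{enumerate}
\end{prop}

Part (i) is \cite[Theorem A]{Ric}, and (iii) is \cite[Proposition 5.5]{Deo}; see also \cite{BH}. In (ii), the roots in the subspace generate a discrete subgroup of a compact group, hence a finite group. By a theorem of Tits, this group lies in a finite parabolic subgroup (see \cite{BH}), and there the assertion is standard.

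A \emph{frame} of $V_J$ is a $k$-root $R$ with $V_R=V_J$; its existence forces $J$ to have $(-1)$-type. Applying (i) to $z_R$ shows that every orbit of $k$-roots contains a frame of some $V_J$. A frame in type $B_n$ or $D_n$ contains both or neither of the roots $\ep_i\pm\ep_j$, because any other root orthogonal to one of them is orthogonal to both. Such frames are therefore fixed by all sign changes.

\subsection{Quasiparabolic sets}\label{sec:qpsets}

\begin{defn}[\cite{RV}]
A \emph{level function} on a $W$-set $X$ is a map $\lambda:X\to\Z$ such that, for all $x\in X$, all $s\in S$ and all reflections $r$, we have $|\lambda(sx)-\lambda(x)|\le1$ and
\begin{enumerate}
\item[(QP1)] $\lambda(rx)=\lambda(x)$ implies $rx=x$;
\item[(QP2)] $\lambda(rx)>\lambda(x)$ and $\lambda(srx)<\lambda(sx)$ together imply $rx=sx$.
\end{enumerate}
We call $X$ \emph{quasiparabolic} if it has a level function.
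\end{defn}

The quotients $W/W_J$ are quasiparabolic. Directly from the definition, level functions restrict to $W_J$, and they pull back along any homomorphism of Coxeter groups that sends each simple reflection to a simple reflection or to $1$. By \cite[Corollary 2.10]{RV}, each orbit contains at most one element whose level is lowered by no simple reflection, and at most one whose level is raised by none. A transitive set has a level function that is bounded below exactly when one of its point stabilizers is a quasiparabolic subgroup in the sense of \cite{RV}.

\section{Combinatorics of blocks}\label{sec:blocks}

\subsection{Blocks and balanced elements}

We begin by putting the exchange condition of \cite[Section 2]{RV} into a form suited to our calculations. For distinct elements $x,y$ of a $W$-set, let $T(x,y)=\{\al\in\Phi^+:s_\al x=y\}$. If this set is nonempty, we say that $x$ and $y$ are \emph{adjacent} and that $\bl=T(x,y)$ is a \emph{block} of $x$. Then $w\bl=\{|w\al|:\al\in\bl\}$ equals $T(wx,wy)$. The sign $\chi(w,\bl)=(-1)^{|I(w)\cap\bl|}=\prod_{\al\in\bl}\sgn(w\al)$ satisfies
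\begin{equation}\label{eq:cocycle}
\chi(vw,\bl)=\chi(v,w\bl)\,\chi(w,\bl).
\end{equation}

\begin{defn}
An element $x$ is \emph{balanced} if $\chi(g,\bl)=1$ for every block $\bl$ of $x$ and every $g$ that fixes $x$.
\end{defn}

By \eqref{eq:cocycle}, it is enough to check this condition on generators of the stabilizer.

\begin{lemma}\label{lem:balanced}
Let $X$ be a transitive $W$-set.
\begin{enumerate}
\item[(i)] If $\lambda$ is a level function and $e(x,y)$ is the sign of $\lambda(y)-\lambda(x)$, then for all adjacent $x,y$ and all $w\in W$ we have
\begin{equation}\label{eq:sign}
e(wx,wy)=\chi(w,T(x,y))\,e(x,y).
\end{equation}
\item[(ii)] There is a level function attaining its minimum at $x_0$ if and only if $x_0$ is balanced. In that case, one such function sends $wx_0$ to the number of blocks $\bl$ of $x_0$ with $\chi(w,\bl)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may assume $w=s\in S$, by \eqref{eq:cocycle}. If $sx=y$, then $\chi(s,T(x,y))=-1$ and $s$ interchanges $x$ and $y$. Otherwise $\chi(s,T(x,y))=1$, and (QP1) and (QP2) give $e(sx,sy)=e(x,y)$. This proves (i), and the ``only if'' part of (ii) follows.

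Suppose that $x_0$ is balanced. By \eqref{eq:cocycle}, the formula $e(wx_0,wy)=\chi(w,T(x_0,y))$ gives a well-defined function on ordered adjacent pairs that satisfies \eqref{eq:sign}. That equation gives $e(sx,x)=-e(x,sx)$ for $s\in S$. Every adjacent pair is conjugate to one of this form, so $e$ is antisymmetric. Write $x\to y$ if $e(x,y)=1$. Then
\begin{equation}\label{eq:arrow}
x\to y\ \text{ and }\ y\ne sx\quad\Longrightarrow\quad sx\to sy .
\end{equation}

Let $d(x)$ be the least length of an element taking $x_0$ to $x$. We show by induction on $d(y)$ that $x\to y$ implies $d(x)<d(y)$. No arrow ends at $x_0$, so we can choose $s$ with $d(sy)=d(y)-1$. If $x=sy$, we are done. Otherwise $sx\to sy$, and $d(x)\le d(sx)+1\le d(sy)<d(y)$.

The claim gives (QP1) for $d$, and with \eqref{eq:arrow} it gives (QP2). Finally, if $x\to sx$, then \eqref{eq:arrow} shows that exactly one more arrow ends at $sx$ than at $x$. Hence $d(x)$ is the number of arrows ending at $x$, which is the stated formula.
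\end{proof}

\subsection{The blocks of a $k$-root}

Let $R$ be a $k$-root. Since $V_R$ is positive definite, we have $V=V_R\oplus V_R^\perp$. A root is \emph{inner} if it lies in $V_R$, and \emph{oblique} if it lies in neither summand. Reflections in roots of $V_R^\perp$ fix $R$, and $s_\al V_R\neq V_R$ exactly when $\al$ is oblique. Each block of $R$ therefore consists entirely of inner roots or entirely of oblique roots.

\begin{lemma}\label{lem:oblique}
Let $\al=a+p$ be a positive oblique root, where $a\in V_R$ and $p\in V_R^\perp$. The block containing $\al$ is either $\{\al\}$ or $\{\al,\al'\}$, where $\al'$ is orthogonal to $\al$ and lies in $\R a+\R p$.
\end{lemma}

\begin{proof}
We have $V_R\cap s_\al V_R=V_R\cap a^\perp$ and $V_R+s_\al V_R=V_R\oplus\R p$. Any $\al'$ in the same block is thus a multiple of $a+\tau p$ for some $\tau\ne0$. Put $A=B(a,a)>0$ and $P=B(p,p)$. The space $s_{\al'}V_R$ meets $\R a+\R p$ in the line through $s_{\al'}a$, which is spanned by $(\tau^2P-A)a-2A\tau p$. This line agrees with the one for $\tau=1$ only if $(\tau-1)(\tau P+A)=0$. The equation $\tau P+A=0$ has at most one solution, and it says that $B(\al,\al')=0$.
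\end{proof}

We call an oblique root $\al$ \emph{single} or \emph{paired} according as the block of $|\al|$ has one or two elements. The solitary roots are the single roots with $B(p,p)>0$.

Suppose that the orbit of $R$ has a level function. For a single root $\al$, we define $o_R(\al)=\sgn(\al)\,e(R,s_\al R)$. Equation \eqref{eq:sign} gives
\begin{equation}\label{eq:o}
o_{wR}(w\al)=o_R(\al),\qquad o_R(-\al)=-o_R(\al).
\end{equation}
In particular, \emph{an orbit is not quasiparabolic if some element of $G_R$ negates a single root.}

\begin{lemma}\label{lem:q}
Let $W$ be simply laced, and put $q(\al)=\sum_{\be\in R}B(\al,\be)^2$. An oblique root $\al$ is paired if and only if $q(\al)=2$, and its block is then $\{|\al|,|z_R\al|\}$. A root $\al$ is solitary if and only if $q(\al)\in\{1,3\}$.
\end{lemma}

\begin{proof}
With the notation above, $q(\al)=2B(a,a)=4-2B(p,p)$. If $\al$ has a partner $\al'$, the two roots form an orthogonal basis of $\R a+\R p$, so $q(\al)+q(\al')=4$. Their projections to $V_R$ are proportional, and the ratio is rational because $B$ is integral on roots. Hence $q(\al')/q(\al)$ is a rational square, which forces $q(\al)=2$.

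Conversely, if $q(\al)=2$, then $z_R\al=\al+\be_1+\be_2$ for two orthogonal roots $\be_i\in\pm R$ with $B(\al,\be_i)=-1$. The element $s_\al s_{z_R\al}$ interchanges $\be_1$ and $-\be_2$ and fixes the rest of $R$, so $\al$ is paired. The last assertion follows, because $0<q(\al)<4$ holds exactly when $\al$ is oblique and $B(p,p)>0$.
\end{proof}

\subsection{Loops, slides, and obstructions}

Let $J$ have $(-1)$-type, let $s$ be a move at $J$, and let $L$ be the component of $J\cup\{s\}$ containing $s$. By inspection of the finite diagrams, the pair $(L,L\sm\{s\})$ appears in exactly one of the following lists.

\begin{defn}\label{def:moves}
The move $s$ is
\begin{enumerate}
\item[(i)] a \emph{loop} if the pair is $(A_1,\emptyset)$, $(I_2(2m),A_1)$, $(B_n,B_{n-1})$, or $(D_{2m+1},D_{2m})$, including $(A_3,2A_1)$;
\item[(ii)] a \emph{slide} if the pair is $(I_2(m),A_1)$ with $m$ odd, including $(A_2,A_1)$;
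\item[(iii)] an \emph{obstruction} if the pair is $(B_n,A_1+B_{n-2})$ with $n\ge3$, $(D_{2m+2},A_1+D_{2m})$ with $m\ge1$, $(E_7,D_6)$, $(E_8,E_7)$, $(F_4,B_3)$, $(H_3,2A_1)$, or $(H_4,H_3)$.
\end{enumerate}
For a slide with $L=\{s,t\}$, we say that $s$ \emph{replaces} $t$, and we put $J^s=(J\sm\{t\})\cup\{s\}$.
\end{defn}

For a slide, $\nu(J,s)$ sends $\al_t$ to $\al_s$ and fixes the rest of $\Pi_J$. Its inverse is $\nu(J^s,t)$.

\begin{lemma}\label{lem:moves}
Let $R$ be a frame of $V_J$, and let $s$ be a move at $J$.
\begin{enumerate}
\item[(i)] If $s$ is a loop or an obstruction, then $w_{J\cup\{s\}}$ fixes $R$ and negates $\al_s$. Hence $\nu(J,s)$ fixes $R$ and $\Pi_J$ as sets.
\item[(ii)] If $s$ is a loop, then each oblique root in $\Phi^+_{J\cup\{s\}}$ is paired with another such root.
\item[(iii)] If $s$ is a slide or an obstruction, then $\al_s$ is solitary.
\end{enumerate}
\end{lemma}

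\begin{proof}
Each element of $R$ lies in $V_L$ or $V_L^\perp$, so by Lemma \ref{lem:oblique} we may assume $L=J\cup\{s\}$. In (i) we have $w_L=-1$ on $V_L$, except in type $D_{2m+1}$. There $w_L$ is a sign change that negates $\al_s=\ep_1-\ep_2$.

Part (ii) is vacuous in type $A_1$. In type $I_2(2m)$, each root is orthogonal to another, and the product of the two reflections is $-1$. In types $B$ and $D$, the positive oblique roots are the $\ep_1\pm\ep_i$, and $s_{\ep_1+\ep_i}s_{\ep_1-\ep_i}$ is a sign change. These products fix $R$, which proves (ii).

Part (iii) holds for a slide, because an odd dihedral system has no orthogonal roots. For an obstruction, $w_Lw_J$ fixes $V_J$ pointwise, so it is the reflection in a root $\gamma\in\Phi_L\cap V_J^\perp$. If $\al_s$ had a partner $\al'$, then $\gamma$ would lie in their span by Lemma \ref{lem:oblique}. We would have
\[
B(\al_s,\gamma)^2+B(\al',\gamma)^2=4
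\]
with both terms nonzero. In the types concerned, both terms would lie in $\{1,2,(3\pm\sqrt5)/2\}$, so both would be $2$. This value does not occur in types $D$, $E$ and $H$. In types $B_n$ and $F_4$, it occurs only between a long root and a short root. However, up to the diagram symmetry of $F_4$, the root $|\gamma|$ is the highest root and $\al_s$ is long. Thus $\al_s$ is single, and it is solitary since $L$ is spherical.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $R$ be a frame of $V_J$ that is balanced for the action of $W_J$. Suppose that $G_R\le W_K$, where $J\se K\se S$, and that every move at $J$ lying in $K$ is a loop. Then $R$ is balanced for the action of $W$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:known} (iii) in $W_K$. With Lemma \ref{lem:moves} (i), it shows that $G_R$ is generated by $G_R\cap W_J$ and by elements $\nu(J,s)$ with $s$ a loop. An element of $G_R\cap W_J$ inverts only inner roots, and by hypothesis it inverts an even number in each block. The set $I(\nu(J,s))$ contains no inner roots, and by Lemma \ref{lem:moves} (ii) it meets each oblique block in $0$ or $2$ elements.
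\end{proof}

\subsection{Frames}

We now turn to the inner blocks. In a simply laced group, a \emph{coplanar quadruple} is a $4$-root whose sum is twice a root. Let $h_1\le h_2\le h_3\le h_4$ be the heights of its elements. We call the quadruple an \emph{alignment} if $h_4>h_1+h_2+h_3$, a \emph{nesting} if $h_1+h_4<h_2+h_3$, and a \emph{crossing} otherwise. By \cite[Proposition 3.13]{GX}, this extends the terminology of Green and Xu. Let $C(R)$ and $N(R)$ be the numbers of crossings and nestings contained in $R$.

\begin{lemma}\label{lem:inner}
Let $W$ be simply laced.
\begin{enumerate}
\item[(i)] If $R$ is a $k$-root with $C(R)=N(R)=0$ and $w\in W$, then exactly $C(wR)+2N(wR)$ inner blocks $\bl$ of $R$ satisfy $\chi(w,\bl)=-1$.
\item[(ii)] Every $W_J$-orbit of frames of $V_J$ contains a frame $R$ with $C(R)=N(R)=0$. Such a frame is balanced for $W_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
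Let $R$ be any $k$-root. An inner root $\al\notin\pm R$ has $q(\al)=4$ and $|B(\al,\be)|\le1$ for all $\be\in R$. It therefore equals $\frac12\sum_{i=1}^4 e_i\be_i$ for a coplanar quadruple $Q=\{\be_1,\dots,\be_4\}\se R$ and signs $e_i$. All sixteen such vectors are roots. The eight positive ones form two sets $\bl_Q^+$ and $\bl_Q^-$ of size four, according to the sign of $e_1e_2e_3e_4$. For $\al\in\bl_Q^\pm$ we have $s_\al R=(R\sm Q)\cup\bl_Q^\mp$, so the sets $\bl_Q^\pm$ are the inner blocks.

The product of the elements of $\bl=\bl_Q^\pm$ in $\Sym(V)$ is a nonzero multiple of
\[
\pi_\bl=\prod_{e_1e_2e_3=\pm1}(\be_4+e_1\be_1+e_2\be_2+e_3\be_3)
=\sum_i\be_i^4-2\sum_{i<j}\be_i^2\be_j^2\pm8\be_1\be_2\be_3\be_4 .
\]
This is the unique multiple in which each $\be_i^4$ has coefficient $1$, so $w\pi_\bl=\pi_{w\bl}$. Extend $\hgt$ to an algebra homomorphism $\Sym(V)\to\R$. Then $\hgt(\pi_{w\bl})/\hgt(\pi_\bl)$ has sign $\chi(w,\bl)$.

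The eight numbers $h_4\pm h_3\pm h_2\pm h_1$ are nonzero, being twice the heights of roots. Only $h_4-h_3-h_2-h_1$ and $h_4-h_3-h_2+h_1$ can be negative, and these belong to different blocks. Hence $\hgt(\pi_\bl)$ is negative for $0$, $1$ or $2$ of the blocks $\bl_Q^\pm$ according as $Q$ is an alignment, a crossing or a nesting. This proves (i).

For (ii), let $\{\be_1,\dots,\be_k\}$ be a frame of $V_J$, and define a linear function on $V_J$ by $\be_i\mapsto2^i$. It vanishes on no root, so some $v\in W_J$ maps the roots on which it is positive onto $\Phi_J^+$. If a coplanar quadruple has indices $a<b<c<d$, then $v(\be_d-\be_a-\be_b-\be_c)/2$ is a positive root. The image of the quadruple is therefore an alignment. The resulting frame is balanced by (i).
\end{proof}

Lemmas \ref{lem:balanced} and \ref{lem:inner} already give a short proof of \cite[Theorem 4.5]{GX}.

\begin{prop}\label{prop:frames}
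Let $R$ be a frame of $V_J$.
\begin{enumerate}
\item[(i)] If $J$ has no component of type $H_3$ or $H_4$, then $W_JR$ contains a frame that is balanced for $W_J$.
\item[(ii)] If $J$ has such a component, then $WR$ is not quasiparabolic.
\end{enumerate}
\end{prop}

\begin{proof}
In (i) we may assume that $W=W_J$ is irreducible. By Lemma \ref{lem:inner}, we may assume it is not simply laced. Since the orbit is finite, it suffices to find a level function.

In the dihedral case $W=\langle s,t\rangle$, we may suppose that $\al_s\in R$. Then $G_R=\langle s,(st)^d\rangle$ for a divisor $d$ of $m_{st}$. The orbit is thus a point or the pullback of a parabolic quotient of $W(I_2(d))$.

In type $B_n$, the action factors through $S_n$, and the orbit is the set of matchings with a fixed number $j$ of pairs in $\{1,\dots,n\}$. For $j>0$, this is the orbit of $\{\al_1,\al_3,\dots,\al_{2j-1}\}$ in type $A_{n-1}$. That $j$-root has no inner blocks, and Lemma \ref{lem:extend} applies to it with $K=\{s_i:i\ne2j\}$.

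In type $F_4$, the number of long roots in $R$ is $0$, $2$ or $4$. The three long frames are fixed by sign changes, hence by all short reflections. They form the pullback of $W(A_2)/W(A_1)$, and the short frames are handled symmetrically. A mixed frame is determined by its two long roots, which are conjugate to a frame of $V_{\{s_2,s_3\}}$. Both moves at $\{s_2,s_3\}$ are loops, so the dihedral case and Lemma \ref{lem:extend} finish the proof of (i).

For (ii), choose three elements of $R$ in the given component. They span a subsystem of type $H_3$, since this is the type of the subsystem orthogonal to a root in $H_4$. Conjugating and restricting to a standard parabolic subgroup, we may assume that $W$ has type $H_3$. There are then five frames, on which $-1$ acts trivially and the fifteen reflections act as the fifteen double transpositions. Every block has three elements, so \eqref{eq:sign} fails for $w=-1$.
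\end{proof}

\section{Quasiparabolic structure}\label{sec:qp}

\subsection{The classification}

Let $X$ be an orbit of $k$-roots. Its \emph{slide graph} $\Gamma_X$ has as vertices the sets $J\se S$ such that $X$ contains a frame of $V_J$. It has an edge between $J$ and $J^s$ for every slide $s$ at $J$. By Proposition \ref{prop:known} (iii) and Lemma \ref{lem:moves} (i), this finite graph is connected. It can therefore be read off from the Coxeter diagram once a single vertex is known.

\begin{defn}\label{def:admissible}
Given an orientation of $\Gamma_X$, we call a slide $s$ at $J$ a \emph{descent} if its edge points from $J$ to $J^s$. The orientation is \emph{coherent} if it has no directed cycle and the following hold whenever $s$ is a descent at $J$ and $u\ne s$ is a descent or a loop at $J$:
\begin{enumerate}
\item[(O1)] the set $K=J\cup\{s,u\}$ is spherical;
\item[(O2)] $u$ is a descent or a loop at $J^s$;
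\item[(O3)] if $s$ and $u$ lie in the same component of $K$, then that component has type $A_3$ or $A_4$, and $u$ is a loop at $J$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{thm:main}
Let $W$ be a Coxeter group of finite rank, let $R$ be a $k$-root, and let $X=WR$. The following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has a level function that is bounded below;
\item[(ii)] $\Phi\cap V_R$ has no component of type $H_3$ or $H_4$, and $G_R$ lies in a parabolic subgroup that contains no reflection in a solitary root;
\item[(iii)] $\Phi\cap V_R$ has no component of type $H_3$ or $H_4$, there is no obstruction at any vertex of $\Gamma_X$, and $\Gamma_X$ has a coherent orientation.
\end{enumerate}
If each irreducible factor of $W$ is finite, affine or simply laced, they are also equivalent to
\begin{enumerate}
\item[(iv)] $X$ is quasiparabolic.
\end{enumerate}
\end{theorem}

Condition (iii) shows that the answer depends only on the conjugacy class of $z_R$.

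\subsection{Proof of Theorem \ref{thm:main}}

In the next four lemmas, $\lambda$ is a level function on $X$, not necessarily bounded. We will use it to orient $\Gamma_X$. By \eqref{eq:o} and Lemma \ref{lem:moves} (i) and (iii), there is no obstruction at any vertex. For a vertex $J$, let $X_J$ be the finite set of frames of $V_J$ in $X$, and put $g(J)=\min\lambda(X_J)$.

\begin{lemma}\label{lem:orient}
If a slide $s$ at $J$ replaces $t$, then for every $R\in X_J$ we have
\begin{equation}\label{eq:g}
g(J^s)-g(J)=(m_{st}-1)\,o_R(\al_s).
\end{equation}
Orient $\Gamma_X$ in the direction of decreasing $g$. Then there is no directed cycle, and {\rm(O2)} and {\rm(O3)} hold whenever {\rm(O1)} does.
\end{lemma}

\begin{proof}
Loops fix frames, and slides alter them only in components of rank one. Proposition \ref{prop:known} (iii) therefore shows that $X_J$ is a single $W_J$-orbit. Since $t$ fixes each frame, $X_J$ is a single $W_{J\sm\{t\}}$-orbit. This group fixes $\al_s$, so $o_R(\al_s)$ does not depend on $R\in X_J$.

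The $\langle s,t\rangle$-orbit of $R$ is a path $R,sR,tsR,\dots,\nu(J,s)R$ with $m_{st}$ elements. The level has only one local minimum and one local maximum on this path, by Section \ref{sec:qpsets}, so it is strictly monotonic. Thus $\lambda(\nu(J,s)R)-\lambda(R)=(m_{st}-1)o_R(\al_s)$. As $\nu(J,s)$ maps $X_J$ onto $X_{J^s}$, we obtain \eqref{eq:g}. In particular, the orientation is defined and acyclic, and $s$ is a descent exactly when $o_R(\al_s)=-1$.

Let $s,u,K$ be as in Definition \ref{def:admissible}, with $K$ spherical. If $s$ and $u$ lie in different components, then $u$ is a move of the same type at $J$ and at $J^s$, and $\nu(J,s)$ fixes $\al_u$. In this case (O2) follows from \eqref{eq:o}.

Suppose that $s$ and $u$ lie in the same component $L$. Then $\{s,t\}$ is a component of $L\sm\{u\}$, and the other components have $(-1)$-type. The set $L$ does not have $(-1)$-type, since otherwise $w_L$ would fix $R$ and negate $\al_s$. As $|L|\ge3$, this leaves the types $A_n$, $E_6$, and $D_n$ with $n\ge5$ odd. In type $E_6$, the set $L\sm\{u\}$ would have a second component of type $A_2$. In type $D_n$ we would have $\{s,t\}=\{s_1,s_2\}$ and $u=s_3$, making $u$ an obstruction at $J$ or $J^s$. Hence $L$ has type $A_n$. We may take $\{s,t\}=\{s_1,s_2\}$ and $u=s_3$, and then $n\le4$.

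Now $u$ is a loop at one of $J,J^s$ and a slide at the other, say $J'$. We have $J'\cap L=\{s_2\}$ if $n=3$, and $J'\cap L=\{s_1,s_4\}$ if $n=4$. In both cases $w_L$ fixes the frames of $V_{J'}$, and it sends each of the two simple roots indexed by $L\sm J'$ to the negative of the other. By \eqref{eq:o}, exactly one of these two slides at $J'$ is a descent. Thus $J'\ne J$, which gives (O3). Since $t$ is not a descent at $J'=J^s$, the slide $u$ is one, which gives (O2).
\end{proof}

\begin{lemma}\label{lem:bounded}
If $\lambda$ is bounded below, then {\rm(O1)} holds.
\end{lemma}

\begin{proof}
Take $R\in X_J$, and write $R=wR_0$, where $R_0$ has minimal level. Let $G$ be the group $\langle w_J\rangle$ if $u$ is a descent, and $\langle w_J,w_{J\cup\{u\}}\rangle$ if $u$ is a loop. This is a finite subgroup of $G_R$. The linear function
\[
\xi(v)=\sum_{h\in G}\hgt(w^{-1}hv)
\]
is $G$-invariant, and it is positive on all but finitely many positive roots.

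By invariance, $\xi$ vanishes on $V_J$, and also on $\al_u$ if $u$ is a loop. If $\al$ is single for $R$ and $h\in G$, then $o_R(\al)=o_{R_0}(w^{-1}h\al)=\sgn(w^{-1}h\al)$. Hence $\xi$ is negative on the simple root of each descent. It follows that $\xi\le0$ on $\Phi_K^+$, so this set is finite and $K$ is spherical.
\end{proof}

Without boundedness, we use instead the fact that the level cannot increase around a cycle. A similar idea appears in Edgar's work on twisted Bruhat orders \cite{Edg}.

\begin{lemma}\label{lem:cycle}
Let $R\in X$, and write $o=o_R$.
\begin{enumerate}
\item[(i)] If $\gamma_1,\dots,\gamma_4$ are single roots with equal values of $o$, and $s_{\gamma_1}\cdots s_{\gamma_4}=1$, then the four roots $\gamma_i'=s_{\gamma_1}\cdots s_{\gamma_{i-1}}\gamma_i$ are not all positive.
\item[(ii)] Let $\al,\be\in\Phi^+$ satisfy $B(\al,\be)\le-1$. If $\al$, $\be$ and $s_\al\be$ are single and $o(\al)=o(\be)$, then $o(s_\al\be)=o(\al)$.
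\end{enumerate}
\end{lemma}

\begin{proof}
Put $R_i=s_{\gamma_1}\cdots s_{\gamma_i}R$. Equation \eqref{eq:o} gives $e(R_{i-1},R_i)=\sgn(\gamma_i')\,o(\gamma_i)$. These signs cannot all agree, because $R_4=R_0$. This proves (i). If (ii) failed, we could apply (i) to $\al,\be,\al,-s_\al\be$. With $\kappa=-B(\al,\be)$, the roots $\gamma_i'$ would be $\al$, $\kappa\al+\be$, $(\kappa^2-1)\al+\kappa\be$ and $\kappa\al+\be$, which are all positive.
\end{proof}

\begin{lemma}\label{lem:unbounded}
If each irreducible factor of $W$ is finite, affine or simply laced, then {\rm(O1)} holds.
\end{lemma}

\begin{proof}
Suppose that $K$ is not spherical. Then $s$ and $u$ lie in one nonspherical component $L$ of $K$, which is simply laced or affine. Let $t$ be the vertex replaced by $s$.

\emph{Suppose that $L$ is simply laced.} We have $L=L'\cup\{s,t\}$, where $L'$ is the component of $J\cup\{u\}$ containing $u$. The type of $L'$ is $A_1$, $A_2$ or $D_{2m+1}$. If $t\notin L'$, then $L$ is obtained by attaching a path with two vertices to $u$, so it has type $A_3$, $A_4$ or $D_{2m+3}$. Hence $t\in L'$, and $L'$ is a path $t,u$ or a path $t,u,t'$. The vertices $s$ and $u$ are adjacent, since otherwise $L$ has type $A_3$ or $A_4$.

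If $L'=\{t,u\}$, then $J$, $J^s$ and $J^u$ form a triangle in $\Gamma_X$. This is impossible, because $g$ changes by $\pm2$ along each edge.

In the other case, write $a,b,c,d$ for $\al_t,\al_s,\al_u,\al_{t'}$. The roots $a,b,c$ form a triangle in the diagram, and $d$ is joined to $c$ only. Take $R\in X_J$ and write $o=o_R$. The group $G_R$ contains $s_a$, $s_d$ and $h=\nu(J,u)=s_cs_as_ds_c$. We apply Lemma \ref{lem:cycle} (ii) to the pair
\[
b,\qquad hb=2a+b+3c+d,
\]
whose inner product is $-3$, and to the pair
\[
s_d(b+c)=b+c+d,\qquad h(b+c)=a+b+2c,
\]
whose inner product is $-1$. This gives
\begin{equation}\label{eq:paw}
o(2a+4b+3c+d)=o(b),\qquad o(a+2b+3c+d)=o(b+c).
\end{equation}
All the roots involved have $q\in\{1,5,10\}$, so they are single by Lemma \ref{lem:q}.

Let $\nu=\nu(J,s)=s_as_b$ and $o'=o_{\nu R}$. By symmetry, $o'$ satisfies \eqref{eq:paw} with $a$ and $b$ interchanged. The element $\nu$ sends $a,b,c,d$ to $b$, $-a-b$, $2a+b+c$, $d$. Using \eqref{eq:o} and \eqref{eq:paw} alternately, we reach the contradiction
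\begin{align*}
o(b)&=o(2a+4b+3c+d)=o'(2a+b+3c+d)=o'(a+c)=o(b+c)\\
&=o(a+2b+3c+d)=o'(4a+2b+3c+d)=o'(a)=o(-a-b)=-o(b).
\end{align*}

\emph{Suppose that $L$ is affine and not simply laced.} Then $L$ is a tree, so $u$ is adjacent to exactly one of $s$ and $t$. The rest of the argument uses only the absence of obstructions. We may therefore replace $J$ by $J^s$ if necessary and assume that $u$ is adjacent to $t$. Then $u$ is a move at $J$ with component $L\sm\{s\}$, and $t$ is isolated in $J$. By Definition \ref{def:moves}, the set $L\sm\{s\}$ is dihedral, or has type $A_3$ with middle vertex $u$. So $L$ is a path with labels $(m,m')$ or $(m,3,3)$, where $m$ is odd. The only affine possibility is $\widetilde G_2$.

In the usual notation, $\al_s=\delta-\theta$, and $\al_t$ is the long simple root of $G_2$. Put $\theta_j=\theta+j\delta$. For $R\in X_J$, the group $G_R$ contains $-1\in W(G_2)$, which sends $\al_s=-\theta_{-1}$ to $\theta_1$. It also contains the translation by the coroot of a short root orthogonal to $\al_t$, which sends $\theta_j$ to $\theta_{j\pm3}$. Hence $\theta_1,-\theta_2,-\theta_{-1},\theta_{-2}$ are single roots with equal values of $o_R$. The product of their reflections is $1$, and the corresponding roots $\gamma_i'$ are $\theta_1,\theta_0,-\theta_{-3},-\theta_{-2}$. These are all positive, contrary to Lemma \ref{lem:cycle} (i).
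\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:frames} (ii) and Lemmas \ref{lem:orient} and \ref{lem:bounded} show that (i) implies (iii). Under the additional hypothesis on $W$, Lemma \ref{lem:unbounded} shows in the same way that (iv) implies (iii). Clearly (i) implies (iv).

Assume (ii). After conjugation, the parabolic subgroup is some $W_K$. It contains $s_\be$ for all $\be\in R$, so $R\se\Phi_K$. By Propositions \ref{prop:known} (i) and \ref{prop:frames} (i), we may conjugate within $W_K$ to make $R$ a frame of some $V_J$, with $J\se K$, that is balanced for $W_J$. By Lemma \ref{lem:moves} (iii), every move at $J$ lying in $K$ is a loop. Lemmas \ref{lem:extend} and \ref{lem:balanced} (ii) now give (i).

It remains to deduce (ii) from (iii), for which we adapt the proof of Newman's diamond lemma \cite{New}. Choose a vertex $J_0$ with no descents, and assume as we may that $R$ is a frame of $V_{J_0}$. Let $F=\{w\in W:w\Pi_{J_0}\se\Pi\}$, and say that $w\in F$ has \emph{type} $J$ if $w\Pi_{J_0}=\Pi_J$. A move $s$ at $J$ gives a \emph{step} from $w$ to $\nu(J,s)w$. Call two elements equivalent if they are connected by loop steps, and call an element \emph{terminal} if its type has no descents. Let $\omega(w)$ be the set of classes of terminal elements that can be reached from $w$ by descent steps. This set is nonempty.

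We claim that $\omega(w)$ has exactly one element and is unchanged by a loop step. The first assertion implies that it is also unchanged by a descent step. We use induction on the length of the longest directed path starting at the type $J$ of $w$. The claim is clear if $J$ has no descents, so let $s$ be a descent.

If $u$ is another descent, then $s$ and $u$ lie in different components of $J\cup\{s,u\}$, by (O3). The two steps commute, and by (O2) each remains a descent step after the other has been made. By induction, $\omega(\nu(J,s)w)=\omega(\nu(J,u)w)$. Hence $\omega(w)$ has one element.

Now let $u$ be a loop. It suffices to find a nonempty sequence of descent steps that takes $w$ and $\nu(J,u)w$ to two elements joined by a loop step. If $s$ and $u$ lie in different components of $J\cup\{s,u\}$, the single step $s$ does this. Otherwise, by (O3), their component $L$ can be numbered in one of the following ways:
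\[
\begin{array}{c|c|c|c|c|c}
L&J\cap L&s&u&t&v=\nu(J^s,u)\,\nu(J,s)\\ \hline
A_3&\{s_1\}&s_2&s_3&s_1&s_2s_3s_1s_2\\
A_4&\{s_1,s_3\}&s_4&s_2&s_3&s_1s_2s_3s_4
\end{array}
\]
Here $u$ is a slide at $J^s$, so it is a descent by (O2). Put $J'=(J^s)^u$. In both cases $v\Pi_J=\Pi_{J'}$ and $v\al_u=\al_t$. Thus $t$ is a loop at $J'$, and $v\,\nu(J,u)=\nu(J',t)\,v$. The two steps $s,u$ therefore have the required property, and the claim follows.

Every step is a loop step, a descent step or the inverse of a descent step. Hence $\omega$ is constant on $F$, by Proposition \ref{prop:known} (iii). Elements of type $J_0$ are terminal, so they are all equivalent to $1$. If $K_0$ consists of $J_0$ and the loops at $J_0$, it follows that $G_R\le W_{K_0}$.

Suppose finally that $\al\in\Phi_{K_0}$ is solitary. Apply Proposition \ref{prop:known} (ii) in $W_{K_0}$ to $V_R+\R\al$, and then in the resulting finite group to the image of $V_R$. We obtain $w\in W_{K_0}$ and a spherical set $K'\se K_0$ with $w(V_R+\R\al)=V_{K'}$ and $w\Pi_{J_0}\se\Pi_{K'}$. By Proposition \ref{prop:known} (iii) in $W_{K_0}$, the element $w$ is a product of elements $\nu(J_0,u)$ with $u$ a loop. So $wR=R$, and $K'$ is obtained by adding a loop to $J_0$. The solitary root $w\al\in\Phi_{K'}$ contradicts Lemma \ref{lem:moves} (ii). This proves (ii).
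\end{proof}

\subsection{A formula for the level}

Whenever condition (i) of Theorem \ref{thm:main} holds, Lemma \ref{lem:balanced} (ii) expresses a level function as a count of blocks. In the following situation the count has a closed form.

\begin{theorem}\label{thm:formula}
Let $W$ be simply laced, finite or infinite, and let $X$ be the orbit of a $k$-root for which no root $\al$ has $q(\al)\in\{1,3\}$. Then
\[
\lambda(R)=\tfrac12\big(\ell(z_R)-|\Phi^+\cap V_R|\big)+C(R)+2N(R)
\]
is a level function on $X$ with minimum value $0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:inner} (ii), there is a frame $R_0\in X$ of some $V_J$ with $C(R_0)=N(R_0)=0$. All moves at $J$ are loops, by Lemmas \ref{lem:q} and \ref{lem:moves} (iii). So $R_0$ is balanced, by Lemma \ref{lem:extend}. For $R=wR_0$, we must count the blocks $\bl$ of $R_0$ with $\chi(w,\bl)=-1$. By Lemma \ref{lem:inner} (i), the inner ones contribute $C(R)+2N(R)$.

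The positive oblique roots fall into pairs $\{\al,w_J\al\}$. If $q(\al)=2$, the pair is a block. Otherwise $q(\al)\ge4$, and the pair consists of two blocks of size one. In the latter case $B(\al,w_J\al)=2-q(\al)\le-2$. Infinitely many roots are then positive combinations of $\al$ and $w_J\al$, so $w$ cannot invert both. In either case, the pair contributes $1$ if $w\al$ and $ww_J\al$ have opposite signs, and $0$ otherwise.

Since $z_R=ww_Jw^{-1}$, the number of $\al\in\Phi^+$ for which $w\al$ and $ww_J\al$ have opposite signs is $\ell(z_R)$. This count includes all of $\Phi_J^+$ and no root of $V_J^\perp$. The oblique blocks therefore contribute $\frac12(\ell(z_R)-|\Phi_J^+|)$.
\end{proof}

\section{Examples}\label{sec:examples}

In many cases the slide graph is not needed.

\begin{cor}\label{cor:rigid}
Let $R$ be a frame of $V_J$, and suppose that $G_R$ lies in no proper parabolic subgroup. Then the conditions {\rm(i)--(iii)} of Theorem \ref{thm:main} hold if and only if $J$ has no component of type $H_3$ or $H_4$ and every move at $J$ is a loop.
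\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{thm:main} (ii) and Lemma \ref{lem:moves} (iii). Conversely, if every move is a loop, then $\Gamma_X$ is a single vertex, and Theorem \ref{thm:main} (iii) holds.
\end{proof}

\subsection{Finite types}

In types $B_n$ and $D_n$, call a root $\ep_i\pm\ep_j\in R$ \emph{unmatched} if $\ep_i\mp\ep_j\notin R$, and let $c$ be the number of unmatched roots in $R$.

\begin{theorem}\label{thm:finite}
Let $W$ be finite and irreducible. The orbit of a $k$-root $R$ is quasiparabolic exactly in the following cases; the numbers in parentheses are the sizes of the orbits.
\begin{center}
\begin{tabular}{l|l}
$A_n$, $I_2(m)$ & always\\
$B_n$ & $c=0$ or $2c=n$\\
$D_n$ & $c=0$ or $2c\ge n-1$\\
$E_6$ & $k=2$ $(270)$, or $k=4$ $(135)$\\
$E_7$ & $R\in W\{\al_2,\al_5,\al_7\}$ $(315)$, $R$ a coplanar quadruple $(945)$, or $k=7$ $(135)$\\
$E_8$ & $R$ a coplanar quadruple $(9450)$, or $k=8$ $(2025)$\\
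$F_4$ & $R$ a pair of long roots or a pair of short roots, or $k=4$\\
$H_3$, $H_4$ & never
\end{tabular}
\end{center}
In types $A$, $D$ and $E$, the orbit fails to be quasiparabolic if and only if there is a subsystem $\Psi$ of type $D_4$ such that $R\se\Psi\cup\Psi^\perp$ and $|R\cap\Psi|$ is odd.
\end{theorem}

\begin{proof}
We begin with the simply laced types. Given $\Psi$ as in the statement, extend $R\cap\Psi$ to four orthogonal roots of $\Psi$. Half their sum is a root with $q=|R\cap\Psi|$, so it is solitary. It is negated by $-1\in W(\Psi)$, which fixes $R$. The orbit is therefore not quasiparabolic. It now suffices to show that the listed orbits are quasiparabolic and that the others admit such a $\Psi$.

Type $A_n$ was treated in the proof of Proposition \ref{prop:frames}. In type $D_n$, all values of $q$ are even if $c=0$ or $2c=n$, so Theorem \ref{thm:formula} applies. If $2c=n-1$, we may take $R=\{\ep_2-\ep_3,\dots,\ep_{n-1}-\ep_n\}$. An element of $G_R$ changes an even number of the last $n-1$ signs, so it fixes $\ep_1$. Thus $G_R\le W(D_{n-1})$, on whose roots $q$ is even, and Theorem \ref{thm:main} (ii) holds. If $0<2c\le n-2$, there are two coordinates $i,j$ such that $R$ contains both roots $\ep_i\pm\ep_j$ or involves neither coordinate. Together with the two coordinates of an unmatched root, these give $\Psi$.

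In type $E$, take $R$ to be a frame of $V_J$. By the classification of involutions \cite{Car}, we may assume that $J$ is one of the sets
\[
\{2\},\quad\{2,3\},\quad\{2,3,5\},\quad\{2,3,5,7\},\quad\{2,3,4,5\},\quad\{2,3,4,5,7\},\quad\{2,\dots,7\},\quad\{1,\dots,7\},\quad\{1,\dots,8\}
\]
that fits in the diagram, or that $J=\{2,5,7\}$ in type $E_7$. All moves are loops in this last case, and also if $J=\{2,3,4,5\}$ or $J=S$. In type $E_6$, the $270$ orthogonal pairs form one orbit, with stabilizer of order $192$. The pair $\{\ep_4\pm\ep_5\}$ already has a stabilizer of that order in a parabolic subgroup of type $D_5$, on whose roots $q$ is even. So Theorem \ref{thm:main} (ii) applies.

We find $\Psi$ in the remaining cases. Every root in type $D$ or $E$ lies in a subsystem of type $D_4$. This settles $k=1$. It also settles $k=2$ in types $E_7$ and $E_8$, where the roots orthogonal to a given root form a system of type $D_6$ or $E_7$. For $\{2,3,5\}$ and $\{2,3,5,7\}$, take $\Psi=\Phi_{\{2,3,4,5\}}$. In the other cases there is an obstruction $s$. With $\gamma$ as in the proof of Lemma \ref{lem:moves}, the projection of $\al_s$ to $V_R^\perp$ is $\pm\gamma/2$, so $q(\al_s)=3$. Then $\al_s$ and the three elements of $R$ not orthogonal to it generate $\Psi$.

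In type $I_2(m)$ with $m$ odd, $G_R$ is parabolic. In all the types that remain we have $-1\in G_R$, so Corollary \ref{cor:rigid} applies. All moves are loops in type $I_2(2m)$. In type $B_n$, we may take $J$ to consist of $s_1,s_3,\dots,s_{2c-1}$ and the last $k-c$ vertices. All moves are loops if $c=0$ or $2c=n$, and otherwise $s_{2c}$ is a slide or an obstruction. In types $F_4$, $H_3$ and $H_4$, inspection shows that the only nonempty proper subset of $(-1)$-type at which all moves are loops is $\{s_2,s_3\}$ in $F_4$.
\end{proof}

\begin{cor}
In a finite Weyl group, every orbit of maximal sets of orthogonal positive roots is quasiparabolic.
\end{cor}

\begin{proof}
We may assume that $W$ is irreducible. A maximal set has $c=0$ in types $B$ and $D$. In type $E_6$ it has $k=4$, since each of the sets $J$ listed above lies in $\{2,3,4,5\}$. In types $E_7$, $E_8$ and $F_4$, the space $V_R^\perp$ is spanned by roots, by Proposition \ref{prop:known} (i) applied to $-z_R$. A maximal set therefore spans $V$. Now apply Theorem \ref{thm:finite}.
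\end{proof}

\subsection{Infinite types}

\begin{cor}
Let $W$ be irreducible and affine, and let $R$ be a frame of $V_J$. The orbit of $R$ is quasiparabolic if and only if every move at $J$ is a loop.
\end{cor}

\begin{proof}
If $|J|=|S|-1$, there are no moves, and Theorem \ref{thm:main} (iii) holds. Otherwise $G_R$ contains a nontrivial translation, whereas all proper parabolic subgroups are finite. The result follows from Corollary \ref{cor:rigid} and the last part of Theorem \ref{thm:main}.
\end{proof}

\begin{exa}
Let $W$ be any simply laced group, and let $R$ be a frame of $V_J$. If all moves at $J$ are loops, then $R$ has no solitary roots: the last paragraph of the proof of Theorem \ref{thm:main} applies with $S$ in place of $K_0$. Theorem \ref{thm:formula} therefore gives a level function in each of the following cases.
\begin{enumerate}
\item[(i)] The set $J$ has type $D_4$, $E_8$, or $D_{2m}$ with $m\ge4$. In particular, every orbit of coplanar quadruples in every simply laced Coxeter group is quasiparabolic.
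\item[(ii)] The set $J$ contains no edges, and no other vertex has exactly one or exactly three neighbours in $J$. An example is $J=\{2,5,7,\dots,n\}$ in type $E_n$, for any odd $n\ge7$.
\end{enumerate}
\end{exa}

\section{Concluding remarks}\label{sec:conclusion}

Some hypothesis on $W$ is needed in the last part of Theorem \ref{thm:main}. The following construction is modelled on Dyer's twisted length functions \cite{Dyer}.

\begin{prop}\label{prop:unbounded}
Let $S=\{s_1,s_2,s_3,s_4\}$, with $m_{12}=3$, $m_{13}=m_{24}=2$ and $m_{14}=m_{23}=m_{34}=\infty$. The orbit of $R=\{\al_1\}$ is quasiparabolic, but it has no level function that is bounded below.
\end{prop}

\begin{proof}
The slide graph is one edge joining $\{s_1\}$ and $\{s_2\}$, at which the loops are $s_3$ and $s_4$, respectively. Both orientations violate (O1), and this proves the second assertion.

By Proposition \ref{prop:known} (iii), the group $G_R$ is generated by $s_1$, $s_3$ and $r=s_2s_1s_4s_1s_2$. Here $r$ is the reflection in $\gamma=2\al_1+2\al_2+\al_4$. The linear function $\xi$ with values $0,1,0,-2$ on $\al_1,\dots,\al_4$ is therefore $G_R$-invariant. Write $v\succ0$ if $(\xi(v),\hgt(v))$ is lexicographically positive. For an oblique root $\al$, put $o(\al)=1$ if $\al\succ0$ and $o(\al)=-1$ otherwise. Put $o(\al)=0$ for all other roots; their reflections lie in $G_R$. The positive oblique roots inverted by a generator of $G_R$ are $\al_2$, $\al_1+\al_2$ and their images under $-r$. Since $\xi$ is nonzero on these, $o$ is $G_R$-invariant.

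Let $f(w)=\sum_{\al\in I(w)}o(\al)$. For all $v,w\in W$ we have
\[
f(v)-f(w)=\sum_{\be\in\Phi,\ w\be>0>v\be}o(\be).
\]
Hence $f(wh)=f(w)+f(h)$ for $h\in G_R$. As $G_R$ is generated by involutions, $f$ vanishes on it. So $\lambda(wR)=f(w)$ is well defined, and a simple reflection changes it by at most $1$.

Suppose that $o(\al)=1$ and $w\al>0$, and take $v=ws_\al$ above. The sum includes the term $o(\al)$. The other roots in it come in pairs $\{\be,\be'\}$, where $\be'=-s_\al\be$ and $\be+\be'=\kappa\al$ with $\kappa>0$. If $o(\be)=-1$, then $\be'=\kappa\al-\be\succ0$. If $\be'$ were not oblique, the invariance of $o$ under $s_{\be'}$ would also give $-\be'=\kappa s_{\be'}\al-s_{\be'}\be\succ0$. Thus $o(\be')=1$. Each pair therefore contributes at least $0$, and $f(ws_\al)>f(w)$.

It follows that $\lambda(ws_\al R)-\lambda(wR)$ has sign $o(\al)\sgn(w\al)$ for every oblique root $\al$. This gives (QP1). Replacing $w$ by $sw$ changes that sign only if $w\al=\pm\al_s$, which gives (QP2).
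\end{proof}

Theorem \ref{thm:main} decides, in every Coxeter group of finite rank, which stabilizers of $k$-roots are conjugate to quasiparabolic subgroups. We have not classified the orbits whose level functions are all unbounded below. By the same theorem, such orbits can occur only if $W$ has an irreducible factor that is neither finite, nor affine, nor simply laced.

\end{document}
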